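\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp anti-concentration via R\'enyi entropies]{Sharp anti-concentration and entropy power inequalities for R\'enyi entropies of two orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the lower bound on the $r$-R\'enyi entropy of a sum of independent random vectors in terms of the $p$-R\'enyi entropies of the summands, for all $p>1$ and $r\geq\min\{p,2\}$, in every dimension $d\geq2$, and in dimension one when $p\leq 2$. The case $r=\infty$ is a sharp anti-concentration inequality for summands with $L^p$ densities. The case $r=p$ determines the optimal constant in the Bobkov--Chistyakov entropy power inequality for all $p>1$ and $d\geq2$.
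\end{abstract}

\maketitle

\section{Introduction}

A sum of independent random vectors is more spread out than its summands, and anti-concentration inequalities say by how much. For a random vector $X$ in $\R^d$ with density $f$, the usual measures of concentration are
\[
Q_X(\lambda)=\sup_{x\in\R^d}\pp(|X-x|\leq\lambda)\qquad\text{and}\qquad M(X)=\|f\|_\infty .
\]
Melbourne, Tkocz and Wyczesany in \cite{MTW}, extending \cite{BCh}, derived bounds on $Q$ from inequalities for the R\'enyi entropies and entropy powers
\[
h_p(X)=-p'\log\|f\|_p,\qquad N_p(X)=e^{2h_p(X)/d},\qquad 1<p\leq\infty .
\]
Here and throughout, $p'=p/(p-1)$, and $N_p(X)=0$ if $X$ has no density in $L^p$. Their main tool is the inequality of Bobkov and Chistyakov from \cite{BCh-Renyi}: for independent $X_1,\dots,X_n$,
\begin{equation}\label{eq:BC}
N_p(X_1+\dots+X_n)\geq c\sum_{i=1}^nN_p(X_i),\qquad c=e^{-1}p^{1/(p-1)} .
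\end{equation}
Ram and Sason \cite{RS} improved the constant for each fixed $n$, and variants with a power of $N_p$ were given in \cite{BM,Li}. These results rest on the sharp Young inequality, and their constants do not depend on $d$.

At the endpoint $p=\infty$ the best constant in \eqref{eq:BC} is $\frac12$ for $d=1$, by \cite{BCh-max}, and $\Gamma(1+\frac d2)^{2/d}/(1+\frac d2)$ for $d\geq2$, by \cite{MMX}; see \cite{BRT} for stability. The proofs reduce the problem to uniform distributions on balls, following Rogozin \cite{Rog}, and then use the slicing theorems of Ball \cite{Ball}, Oleszkiewicz and Pe\l czy\'nski \cite{OP} and Brzezinski \cite{Brz}. For finite $p$, Wang and Madiman \cite{WM} conjectured a similar reduction to generalised Gaussians, but this was disproved by Jaye, Livshyts, Paouris and Pivovarov \cite{JLPP}.

We show that the best constants can be found without such a reduction, and that the sum and the summands may be measured by entropies of different orders.

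\subsection{Comparison with the Gaussian limit}

Let $G$ be a standard Gaussian vector in $\R^d$. Let $Z_p$ be the generalised Gaussian vector with density proportional to $(2p'+d-|x|^2)_+^{1/(p-1)}$, uniform on a ball when $p=\infty$. It has identity covariance and maximises $h_p$ under this constraint, see \cite{CHV,LYZ}. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty]$ and $\min\{p,2\}\leq r\leq\infty$. Suppose that $d\geq2$, or that $d=1$ and $p\leq2$. For all independent random vectors $X_1,\dots,X_n$ in $\R^d$ and weights $0<t_i\leq r'/p'$ with $\sum t_i=1$, we have
\begin{equation}\label{eq:main}
h_r\Big(\sum_{i=1}^n\sqrt{t_i}X_i\Big)-h_r(G)\geq\sum_{i=1}^nt_i\big(h_p(X_i)-h_p(Z_p)\big).
\end{equation}
Equality is attained in the limit $n\to\infty$ for equal weights and i.i.d. copies of $Z_p$.
\end{theorem}

The condition $t_i\leq r'/p'$ is void when $r\leq p$. When $r>p$, it is necessary for \eqref{eq:main} to hold even up to an additive constant. For $d=1$ and large $p=r$, inequality \eqref{eq:main} is false. We return to these points in Section \ref{sec:remarks}.

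\subsection{Anti-concentration}

The quantity $\sigma_p^2(X)=N_p(X)/N_p(Z_p)$ is the least variance per coordinate that a random vector with the same $p$-entropy as $X$ can have. Taking $r=\infty$, we see that the bound suggested by the local limit theorem holds with no error term. The summands need not have bounded densities or finite moments.

\begin{corollary}\label{cor:anti}
Let $p$ and $d$ be as in Theorem \ref{thm:main}. Let $S$ be the sum of independent random vectors $X_1,\dots,X_n$ in $\R^d$ with $\sigma^2=\sum\sigma_p^2(X_i)>0$. If $\sigma_p^2(X_i)\leq\sigma^2/p'$ for every $i$, then
\[
M(S)\leq(2\pi\sigma^2)^{-d/2},\qquad Q_S(\lambda)\leq\frac{1}{\Gamma(1+\frac d2)}\Big(\frac{\lambda^2}{2\sigma^2}\Big)^{d/2},\quad\lambda>0 .
\]
The constants are best possible.
\end{corollary}

For instance, for $d=1$, $p=2$ and densities $f_i$, the first bound reads
\[
M(S)^2\leq\frac{125}{18\pi}\Big(\sum\|f_i\|_2^{-4}\Big)^{-1}.
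\]
For $p=\infty$ and uniform distributions on balls, we recover the slicing bounds of \cite{OP,Brz}.

\subsection{The optimal R\'enyi entropy power inequality}

Taking $r=p$ gives the best constant in \eqref{eq:BC}.

\begin{corollary}\label{cor:epi}
Let $p$ and $d$ be as in Theorem \ref{thm:main}. The largest constant for which \eqref{eq:BC} holds for all $n$ and all independent random vectors in $\R^d$ is
\[
c_{p,d}=\frac{N_p(G)}{N_p(Z_p)}=p^{\frac1{p-1}}\left(\frac{(p')^{p'-1}\,\Gamma(p'+\frac d2)}{(p'+\frac d2)^{p'+\frac d2-1}\,\Gamma(p')}\right)^{2/d}.
\]
\end{corollary}

Our proof removes two dimensions at a time. The $r$-entropy of a rotationally invariant vector differs from that of its codimension $2$ marginal by the logarithm of a norm of its Stein kernel, and Stein kernels add up under independent summation (for background, see \cite{LNP}). That norm is taken under a tilted measure which makes the summands dependent. We control it by working with an extremiser, which we never identify.

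Some of the ingredients have precedents. Codimension $2$ projections are used in \cite{MTW}. Extremisers and their Euler--Lagrange equation are studied in \cite{JLPP}. A Stein-type identity underlies the recent proof of Ball's theorem by Tang and Tkocz \cite{TT}, who also announce a treatment of \cite{OP,Brz}.

The next three sections deal with extremisers, the passage from dimension $k$ to $k-2$, and dimension one. Section \ref{sec:proof} puts these together. The last section is devoted to remarks on the hypotheses.

\section{Extremal tuples}

\subsection{Notation}

It is convenient to index entropies by the conjugate exponent. We write $H_a=h_{a'}$, which is nondecreasing in $a$, and $Z^{(a)}=Z_{a'}$. Let
\[
K(x)=(x-1)\log x-\log\Gamma(x),\qquad\Phi(x)=K(x+1)-K(x)=x\log(1+1/x).
\]
A direct computation in $\R^k$ gives
\begin{equation}\label{eq:values}
H_a(G)=\tfrac k2\log2\pi+\tfrac k2\Phi(a-1),\qquad H_a(Z^{(a)})=\tfrac k2\log2\pi+K(a+\tfrac k2)-K(a).
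\end{equation}
Since $\Phi'(x)=\int_0^1y(x+y)^{-2}\dd y$, the function $\Phi$ is increasing and concave, with $\Phi<1$ and $\Phi'(x)\geq\frac12(x+1)^{-2}$. Moreover, $K'''(x)=2\sum_{j\geq1}(x+j)^{-3}-x^{-2}<0$. Comparing the averages of the concave function $K'$ over two concentric intervals, we get
\begin{equation}\label{eq:half}
\Psi(m):=K(m+\tfrac12)-K(m)\geq\tfrac12\Phi(m-\tfrac14),\qquad m\geq1.
\end{equation}

Until Section \ref{sec:proof}, we fix $1<r<\infty$, $n\geq2$ and positive weights $t_i$ with sum $1$. We put
\[
q=r',\qquad\e_i=t_i/q,\qquad\tau=\sum t_i^2,\qquad S=\sum\sqrt{t_i}X_i .
\]
For $\mathbf a=(a_i)$ with $1<a_i\leq1/\e_i$, let $D_k(\mathbf a)$ be the supremum of
\begin{equation}\label{eq:D}
\sum t_iH_{a_i}(X_i)-H_q(S)+\tfrac k2\Phi(q-1)
\end{equation}
over independent $X_i$ in $\R^k$ with finite $H_{a_i}(X_i)$. In dimension $0$, all entropies and $D_0$ are zero. For arbitrary $m_i\in(1,\infty]$, we define $D_k(\mathbf m)$ using $a_i=\min\{m_i,1/\e_i\}$. It is nondecreasing in each $m_i$.

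The sharp Young inequality of Beckner \cite{Bec} and Brascamp and Lieb \cite{BL}, in its entropic form (see \cite{DCT}), states that when $a_i=1/\e_i$ for all $i$, standard Gaussians maximise \eqref{eq:D}. Thus
\begin{equation}\label{eq:Young}
D_k(\mathbf m)\leq D_k(\infty,\dots,\infty)=\tfrac k2\sum t_i\Phi(1/\e_i-1).
\end{equation}

\subsection{A hypercontractive property}

Let $f_i$ and $f_S$ be the densities of $X_i$ and $S$. We define
\[
u_i=\frac{f_i(X_i)^{a_i'-1}}{\int f_i^{a_i'}},\qquad\dd\Q=\frac{f_S(S)^{r-1}}{\int f_S^r}\,\dd\pp .
\]
Then $\E u_i=1$ and $u_i^{a_i-1}=e^{H_{a_i}(X_i)}f_i(X_i)$. Conditional expectations given $S$ are the same under $\pp$ and $\Q$.

Given $\theta=(\theta_i)$ with $\e_ia_i\leq\theta_i\leq1$, we call the tuple $(X_i)$ \emph{$\theta$-extremal} if the $f_i\in L^{a_i'}$ are compactly supported and radially nonincreasing, and for all bounded $g_i=g_i(X_i)\geq0$,
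\begin{equation}\label{eq:hyper}
\Big\|\E\Big[\prod g_i\,\Big|\,S\Big]\Big\|_{L^r(\Q)}\leq\prod(\E g_i)^{1-\theta_i}\big(\E u_ig_i^{a_i'}\big)^{\theta_i/a_i'} .
\end{equation}

\begin{lemma}\label{lm:exist}
Suppose that $\e_ia_i<1$ for some $i$. For $\delta\in(0,1)$, let $\theta_i^\delta=\e_ia_i+\delta(1-\e_ia_i)$. There are $\theta^\delta$-extremal tuples along which \eqref{eq:D} tends to $D_k(\mathbf a)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
We extend $f_S$ multilinearly to nonnegative integrable functions $f_i$ and set
\[
R_\delta(f)=\frac{\|f_S\|_r}{\prod\|f_i\|_1^{1-\theta^\delta_i}\|f_i\|_{a_i'}^{\theta^\delta_i}}=R_0(f)\prod\Big(\frac{\|f_i\|_1}{\|f_i\|_{a_i'}}\Big)^{\delta(1-\e_ia_i)} .
\]
Up to an additive constant, \eqref{eq:D} equals $q\log R_0$. By truncation and dilation, $\sup R_0$ does not change if we require all the $f_i$ to be supported in the centred ball of volume $1$. In this class $R_\delta\leq R_0$, and $R_\delta\to R_0$ pointwise. It thus suffices to show that $R_\delta$ attains its maximum in this class. Indeed, for a maximiser normalised to consist of probability densities, \eqref{eq:hyper} is the inequality $R_\delta((g_if_i)_i)\leq R_\delta(f)$.

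Take a maximising sequence with $\|f_i\|_{a_i'}=1$. By \cite{BLL}, symmetric decreasing rearrangement of the factors does not decrease the $L^r$ norm of a convolution, so we may assume that the $f_i$ are radially nonincreasing. By Helly's theorem, along a subsequence they converge a.e., hence in $L^{b}$ for every $1\leq b<a_i'$. Since $\sum1/a_i>\sum\e_i=1/q$, we can choose $b_i<a_i'$ with $\sum1/b_i'=1/q$. Young's inequality then shows that $f_S$ converges in $L^r$.

As $R_0$ is bounded, $\|f_i\|_1$ stays away from $0$ whenever $\e_ia_i<1$. For the other indices, it does not appear in $R_\delta$. Therefore the limit of $f_S$ is nonzero, and by Fatou's lemma the limiting tuple is a maximiser.
\end{proof}

\subsection{Additive functionals of extremal tuples}

Given positive integrable random variables $w_i=w_i(X_i)$, we put $W=\sum t_iw_i$, $\overline W=\E[W|S]$ and
\begin{equation}\label{eq:WJ}
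\begin{split}
\cW&=\log\|\overline W\|_{L^{r-1}(\Q)}=H_q(S)+\log\|f_S(S)\overline W\|_{r-1},\\
J_i(\rho)&=\log\|u_i^{a_i-1}w_i\|_{1/\rho}=H_{a_i}(X_i)+\log\|f_i(X_i)w_i\|_{1/\rho},\qquad\rho>0 .
\end{split}
\end{equation}
Here $\|T\|_s=(\E T^s)^{1/s}$ for every $s>0$. Each $J_i$ is nonincreasing. The next lemma is the key step.

\begin{lemma}\label{lm:key}
Let $(X_i)$ be $\theta$-extremal.

\textup{(i)} Let $\sigma=\max\{1,q-1\}$. If $\sigma\theta_i\leq a_i-1$ for all $i$, then
\[
\cW\geq\sum t_iJ_i\big(a_i-1+\sigma(1-\theta_i)\big).
\]

\textup{(ii)} If $a_i\geq q>2$ for all $i$, then, with $\lambda_i=\frac{\theta_i-t_i}{1-t_i}\in[0,1]$,
\begin{equation}\label{eq:key}
\cW\geq\sum t_i\big((1-\lambda_i)J_i(a_i)+\lambda_iJ_i(a_i-1)\big).
\end{equation}
\end{lemma}

\begin{proof}
(i) Differentiating \eqref{eq:hyper} at $g_1=\dots=g_n=1$, where equality holds, gives
\[
\E_\Q\, g(X_i)=\E\big[(1-\theta_i+\theta_iu_i)g(X_i)\big]
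\]
for bounded $g$, hence for all $g\geq0$. Let $s=1/\sigma=\min\{1,r-1\}$. By Jensen's inequality,
\[
e^{s\cW}\geq\E_\Q W^s\geq\sum t_i\E_\Q w_i^s\geq\prod\big(\E u_i^{\theta_i}w_i^s\big)^{t_i}.
\]
With $b=a_i-1-\sigma\theta_i\geq0$, H\"older's inequality gives
\[
\|u_i^{a_i-1}w_i\|_{1/(\sigma+b)}\leq\|u_i^{\sigma\theta_i}w_i\|_{s}(\E u_i)^b,
\]
and the assertion follows.

(ii) Now $s=r-1<1$. For $P\colon[0,\infty)\to[0,1]$, define
\[
\ell(P)=\frac1s\log\left(\frac{s}{\Gamma(1-s)}\int_0^\infty\frac{1-P(\mu)}{\mu^{1+s}}\dd\mu\right).
\]
If $P$ is the Laplace transform of a random variable $T\geq0$, then $\ell(P)=\log\|T\|_s$. The functional $\ell$ is nonincreasing. By two uses of the AM--GM inequality,
\begin{equation}\label{eq:ell}
\ell\Big(\prod P_j^{\alpha_j}\Big)\geq\sum\alpha_j\ell(P_j)\qquad\text{when }\alpha_j\geq0,\ \sum\alpha_j=1 .
\end{equation}
Moreover, if $P$ is log-convex, $P(0)=1$ and $\int_0^\infty P=1/\psi$, then $\ell(P)\geq\log\psi$. Indeed, $e^{-\psi\mu}-P(\mu)$ has integral zero and is first nonnegative and then nonpositive. Its integral against the decreasing function $\mu^{-1-s}$ is thus nonnegative.

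Let $A_i(\mu)=\E e^{-\mu t_iw_i}$ and $B_i(\mu)=\E u_ie^{-\mu t_iw_i}$. We apply \eqref{eq:hyper} to $g_i=e^{-\mu t_iw_i/r}$. Using Jensen's inequality on both sides, and $a_i'\leq r$, we get
\[
\E_\Q e^{-\mu\overline W}\leq\Pi_\theta:=\prod A_i^{1-\theta_i}B_i^{\theta_i}=\prod\big(A_i^{1/t_i-1}B_i\big)^{t_i(1-\lambda_i)}\big(B_i^{1/t_i}\big)^{t_i\lambda_i}.
\]
Hence $\cW\geq\ell(\Pi_\theta)$. We show that $\ell(\Pi_\theta)$ is at least the right hand side of \eqref{eq:key}, for any $\theta_i\in[t_i,1]$. By \eqref{eq:ell}, and dropping the index $i$, we need
\[
\ell(B^{1/t})\geq J(a-1),\qquad\ell(A^{1/t-1}B)\geq J(a).
\]
The first bound holds because $B^{1/t}\leq\E ue^{-\mu w}$ and $s\geq1/(a-1)$.

For the second, consider the log-convex functions $P_x(\mu)=e^{-\mu tx}A(\mu)^{1/t-1}$, $x>0$, and let $1/\psi(x)=\int_0^\infty P_x$. Since $A^{1/t-1}B=\E[uP_w]$ and $e^{s\ell}$ is affine,
\[
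e^{\ell(A^{1/t-1}B)}\geq\big(\E u\psi(w)^s\big)^{1/s}\geq\|u^{a-1}\psi(w)\|_{1/(a-1)} .
\]
On the other hand,
\[
\E\frac{w}{\psi(w)}=\int_0^\infty\E\big[we^{-\mu tw}\big]A^{1/t-1}\dd\mu=-\int_0^\infty(A^{1/t})'\dd\mu=1 .
\]
H\"older's inequality therefore gives $\|u^{a-1}w\|_{1/a}\leq\|u^{a-1}\psi(w)\|_{1/(a-1)}$, as required.
\end{proof}

In odd dimensions we shall need a quantitative refinement of \eqref{eq:key}.

\begin{lemma}\label{lm:gain}
In the setting of Lemma \ref{lm:key}\,\textup{(ii)}, let $m\geq q$ and
\[
\gamma=\frac{0.9\,m'}{(2m+1)(2m+3)} .
\]
If $a_i=m$ and $(f_i(X_i)w_i)^{1/m}$ is a multiple of a $\mathrm{Beta}(m,\frac12)$ random variable, then $J_i(m-1)\geq J_i(m)+\gamma$. If this is the case for all $i$, then $(1-\max_i\lambda_i)\gamma\tau$ can be added to the right hand side of \eqref{eq:key}.
\end{lemma}

\begin{proof}
Write $(u_i^{m-1}w_i)^{1/m}=\alpha_i\xi_i$ with constants $\alpha_i$ and $\E\xi_i=1$. Then $J_i(m)=m\log\alpha_i$, $\xi_i\leq1+\frac1{2m}$ and $\mathrm{Var}(\xi_i)=\frac1{m(2m+3)}$. On $(0,1+\frac1{2m}]$, the second derivative of $x^{m'}$ is at least $\frac{m'}{m-1}\cdot\frac{2m}{2m+1}$. Let $\gamma_0=\gamma/0.9\leq\frac2{35}$ and $\gamma_1=\frac{34}{35}\gamma_0$. By Taylor's formula, for every probability vector $\pi$,
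\begin{equation}\label{eq:Taylor}
(m-1)\log\E\Big(\sum\pi_i\xi_i\Big)^{m'}\geq(m-1)\log\Big(1+\frac{\gamma_0\sum\pi_i^2}{m-1}\Big)\geq\gamma_1\sum\pi_i^2 .
\end{equation}
With a single summand, this is the first assertion.

For the second, let $U=\sum t_iu_i$. By the AM--GM inequality,
\[
\Pi_t\leq\sum_it_iB_i\prod_{j\neq i}A_j=\E Ue^{-\mu W}.
\]
By H\"older's inequality, $UW^{1/(m-1)}\geq(\sum t_i\alpha_i\xi_i)^{m'}$. Put $x_i=\alpha_i/\sum t_j\alpha_j$ and $y_i=(1-x_i)_+$. Using $s\geq1/(m-1)$ and \eqref{eq:Taylor} with $\pi_i=t_ix_i$, we obtain
\begin{align*}
\ell(\Pi_t)-\sum t_iJ_i(m)&\geq m\sum t_i(x_i-1-\log x_i)+\gamma_1\sum t_i^2x_i^2\\
&\geq\sum t_i^2\big(y_i^2+\gamma_1(1-2y_i)\big)\geq\gamma_1(1-\gamma_1)\tau\geq\gamma\tau .
\end{align*}
This finishes the proof if $\lambda=\max\lambda_i$ is zero. Otherwise, $\Pi_\theta=\Pi_t^{1-\lambda}\Pi_{\theta^*}^\lambda$ with $\theta_i^*=t_i+(1-t_i)\lambda_i/\lambda$. It remains to apply \eqref{eq:ell} and the bound on $\ell(\Pi_{\theta^*})$ from the previous proof.
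\end{proof}

\section{Removing two dimensions}

Let $X$ be a square integrable random vector in $\R^k$, $k\geq2$, with a radially nonincreasing density $f$. We set
\begin{equation}\label{eq:kernel}
F(x)=\int_{|x|}^\infty zf(ze_1)\dd z,\qquad w=F(X)/f(X).
\end{equation}
Since $\nabla F=-xf$, we have $\E[Xg(X)]=\E[w\nabla g(X)]$ for test functions $g$. In other words, $w$ is a scalar Stein kernel of $X$. If independent vectors $X_i$ have such kernels $w_i$, summing these identities gives $\E[Sg(S)]=\E[W\nabla g(S)]$. The integrable functions $f_S\overline W$ and $F_S$ thus have the same gradient, whence
\begin{equation}\label{eq:add}
F_S(S)=f_S(S)\overline W .
\end{equation}

\begin{lemma}\label{lm:Arch}
The projection $\hat X$ of $X$ onto $\R^{k-2}$ has density $\hat f(x)=2\pi F(x,0)$, and for every $\rho>0$,
\[
\log\|2\pi F(X)\|_{1/\rho}=-H_{\rho+1}(\hat X)-\Phi(\rho).
\]
\end{lemma}

\begin{proof}
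For $x\in\R^{k-2}$ and $b\geq0$, polar coordinates in $y\in\R^2$ and $\nabla F=-xf$ give
\[
\int_{\R^2}f(x,y)\big(2\pi F(x,y)\big)^b\dd y=\frac{(2\pi F(x,0))^{1+b}}{1+b}.
\]
Taking $b=0$ identifies $\hat f$. It remains to take $b=1/\rho$ and integrate over $x$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $k\geq2$ and $m_i\in(1,\infty]$. Assume one of the following:

\textup{(A)} $\sigma=\max\{1,q-1\}$ and $\e_i\leq1/(1+\sigma)$ for all $i$;

\textup{(B)} $\sigma=1$ and $m_i\geq q>2$ for all $i$.

\noindent Then, with $\rho_i=\min\{m_i+\sigma,1/\e_i\}-1$,
\[
D_k(\mathbf m)\leq D_{k-2}(m_1+\sigma,\dots,m_n+\sigma)+\sum t_i\Phi(\rho_i).
\]
\end{proposition}

Note that the bound on $\e_i$ in (A) is automatic when $q\geq2$.

\begin{proof}
If $m_i+\sigma\geq1/\e_i$, let $a_i=1/\e_i$. Otherwise, let $a_i=m_i/(1-\sigma\e_i)$ in case (A) and $a_i=m_i$ in case (B); then $m_i\leq a_i<1/\e_i$. Thus $D_k(\mathbf m)\leq D_k(\mathbf a)$. If $a_i=1/\e_i$ for all $i$, the assertion follows from \eqref{eq:Young}.

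Otherwise, we take the tuples from Lemma \ref{lm:exist} with $\delta$ small. We claim that for any choice of the $w_i$,
\begin{equation}\label{eq:step}
\cW\geq\sum t_iJ_i(\rho_i).
\end{equation}
In case (B), this follows from \eqref{eq:key}, as $\lambda_i=1$ when $a_i=1/\e_i$. In case (A), we use Lemma \ref{lm:key}\,(i). When $a_i=1/\e_i$, its hypothesis is the assumed bound on $\e_i$. For the other indices, $a_i-\sigma\theta_i^\delta$ increases to $m_i>1$ as $\delta\to0$. So the hypothesis holds for small $\delta$, and the argument of $J_i$ is at most $\rho_i$.

Now let $w_i$ be the kernels \eqref{eq:kernel}. By \eqref{eq:WJ}, \eqref{eq:add} and Lemma \ref{lm:Arch}, inequality \eqref{eq:step} reads
\[
H_q(S)-H_q(\hat S)-\Phi(q-1)\geq\sum t_i\big(H_{a_i}(X_i)-H_{\rho_i+1}(\hat X_i)-\Phi(\rho_i)\big).
\]
Since $\hat S=\sum\sqrt{t_i}\hat X_i$, rearranging and letting $\delta\to0$ finishes the proof.
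\end{proof}

\section{The last dimension}

When $d$ is odd, the descent ends on the line. There the counterpart of Lemma \ref{lm:Arch} is an inequality with an error of order $\tau$, which we have to estimate and then absorb.

\subsection{Sums of generalised Gaussians}

For a symmetric integrable random variable $Y$, let $L_Y(v)$, $0\leq v\leq1$, be the integral over $[0,v]$ of its nonincreasing quantile function. Then $\E Y\1_A\leq L_Y(\pp(A))$ for every event $A$. Norms of $L_Y$ are taken on $[0,1]$.

Let $V$ be the value of the tail function of $Y$ at $Y$. For $Y=G$, $L_Y(V)$ is the Gaussian density evaluated at $G$. For $Y=Z^{(m)}$ with density $f$, we have $L_Y(V)=f(Y)w(Y)$, where $w(x)=\frac{2m+1-x^2}{2m}$. Since $\E w(Y)=1$ and $f=e^{-H_m(Y)}w^{m-1}$, in view of \eqref{eq:values} we get
\begin{equation}\label{eq:L}
\log\|\sqrt{2\pi}L_G\|_{1/\rho}=-\tfrac12\Phi(\rho),\qquad\log\|\sqrt{2\pi}L_{Z^{(m)}}\|_{1/m}=-\Psi(m).
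\end{equation}
Note also that $L_{Z^{(m)}}(V)^{1/m}$ is a multiple of a $\mathrm{Beta}(m,\frac12)$ random variable.

\begin{lemma}\label{lm:curv}
Let $\varphi$ be the density of a sum of independent random variables, one of which is a nondegenerate centred Gaussian, while each of the others is a multiple of some $Z^{(m)}$, $m\geq2$. If $\varphi$ has variance $v$, then $-\varphi''(0)\leq(2\pi v^3)^{-1/2}$.
\end{lemma}

\begin{proof}
The variable $Z^{(m)}$ is the first coordinate of the vector $Z^{(m-1)}$ in $\R^3$. Both the density of this vector and its kernel $\frac{2m+1-|x|^2}{2m-2}$ are radially nonincreasing. The kernel of a Gaussian vector is constant. Let $T$ be the corresponding sum in $\R^3$, and let $W$ be the sum of the kernels of its summands, so that $\E W=v$.

If $g\geq0$ is radially nonincreasing, so is the conditional expectation of $g(T)$ given any one summand. Chebyshev's association inequality and \eqref{eq:add} thus give
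\[
\int F_Tg=\E Wg(T)\geq v\int f_Tg.
\]
By Lemma \ref{lm:Arch}, $2\pi F_T(x)=\varphi(|x|)$ and $2\pi f_T(x)=-\varphi'(|x|)/|x|$. Letting $g$ concentrate at $0$, we get $\varphi(0)\geq-v\varphi''(0)$.

Next, take $g(x)=e^{-z|x|^2/2}$ and put $I(z)=\int_\R e^{-zx^2/2}\varphi(x)\dd x$. The inequality becomes $-2I'\geq v(I+2zI')$, whence $I(z)\leq(1+zv)^{-1/2}$. Letting $z\to\infty$ gives $\varphi(0)\leq(2\pi v)^{-1/2}$.
\end{proof}

\begin{lemma}\label{lm:cost}
Let $m\geq2$ and $Y=\sum\sqrt{t_i}Y_i$, where the $Y_i$ are independent, distributed as $Z^{(m)}$ for $i$ in a set $I$, and standard Gaussian otherwise. Then
\[
\log\|\sqrt{2\pi}L_Y\|_{r-1}\leq-\tfrac12\Phi(q-1)+\sum_{i\in I}t_i\eta_i,\qquad\eta_i=\frac{\e_i}{(1-\e_i)(8m+12)} .
\]
\end{lemma}

\begin{proof}
Let $T=q^{-1/2}Y+r^{-1/2}G$, where $Y=L_Y'(V)$ and $G=L_G'(V_0)$ with $V,V_0$ independent and uniform on $[0,1]$. Let $\chi$ be the increasing bijection of $[0,1]$ such that $\chi'L_G(\chi)^{q-1}$ is proportional to $L_Y^{r-1}$. Integration by parts and the AM--GM inequality give
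\begin{align*}
\tfrac12\E|T|\geq\E T\1_{\{V_0\leq1-\chi(V)\}}&=\int_0^1\Big(q^{-1/2}L_Y\chi'+r^{-1/2}L_G(\chi)\Big)\\
&\geq\big(\sqrt q\,\|L_Y\|_{r-1}\big)^{1/q}\big(\sqrt r\,\|L_G\|_{q-1}\big)^{1/r}.
\end{align*}
By \eqref{eq:L}, the last expression equals $\frac12\E|G|$ when $Y$ is standard Gaussian. Hence
\[
\|L_Y\|_{r-1}\leq\|L_G\|_{r-1}\big(\E|T|/\E|G|\big)^q,
\]
and it suffices to show that $\E|T|/\E|G|\leq1+\sum_I\e_i\eta_i$.

Let $f$ and $w$ be as before \eqref{eq:L}, so that $(fw)'=-xf$. Let $\tilde f$ be the density proportional to $(2m+1-x^2)_+^{m+1}$. It is the density of a multiple of $Z^{(m+2)}$, with variance $\frac{2m+1}{2m+5}\geq\frac59$. Both $(w-1)f$ and $\tilde f''$ are proportional to $(1-x^2)f$. Integrating them against $x^2$ shows that
\[
(w-1)f=-\frac{\tilde f''}{2m+3}.
\]

For $z\in[0,1]$, let $T_z=\sum_I\sqrt{z\e_i}\,Y_i+(1-z\sum_I\e_i)^{1/2}G$. This interpolates in distribution between $G$ and $T$, and its Gaussian part is nondegenerate. Let $\varphi_{i,z}$ be the density of $T_z$ with $Y_i$ replaced by an independent variable with density $\tilde f$. Differentiating in $z$ and integrating by parts with the two identities above, we find
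\[
\frac{\dd}{\dd z}\E|T_z|=-\sum_{i\in I}\frac{z\e_i^2}{2m+3}\,\varphi_{i,z}''(0)\leq\sum_{i\in I}\frac{z\e_i^2}{(2m+3)\sqrt{2\pi}\,(1-\e_i)} .
\]
The inequality follows from Lemma \ref{lm:curv} and $(1-\frac49\e_i)^{3/2}\geq1-\e_i$. It remains to integrate over $z$ and use $\E|G|=2/\sqrt{2\pi}$.
\end{proof}

\subsection{Bounds on the line}

\begin{proposition}\label{prop:line}
\textup{(a)} In case \textup{(A)} of Proposition \ref{prop:step}, with the same $\rho_i$, we have $D_1(\mathbf m)\leq\frac12\sum t_i\Phi(\rho_i)$.

\textup{(b)} Let $m\geq2$. Suppose that $q\leq2$ and $\e_i\leq\frac12$ for all $i$, or that $2<q\leq m$. Then $D_1(m,\dots,m)\leq\Psi(m)$.
\end{proposition}

\begin{proof}
Consider an extremal tuple on $\R$. For each $i$, choose $L_i$ to be $L_{Z^{(m)}}$ (if $i\in I$) or $L_G$ (if $i\notin I$), and put
\[
V_i=\int_{X_i}^\infty f_i,\qquad Y_i=L_i'(V_i),\qquad w_i=L_i(V_i)/f_i(X_i).
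\]
The $V_i$ are uniform, so the $Y_i$ are as in Lemma \ref{lm:cost}. Integration by parts gives $\E Y_ig(X_i)=\E w_ig'(X_i)$, hence $\E Yg(S)=\E Wg'(S)$. Consequently, for a.e. $x$,
\[
f_S(x)\E[W|S=x]=\E Y\1_{\{S>x\}}\leq L_Y(\pp(S>x)).
\]
By \eqref{eq:WJ} and Lemma \ref{lm:cost},
\begin{equation}\label{eq:line}
\begin{split}
\cW+\log\sqrt{2\pi}&\leq H_q(S)-\tfrac12\Phi(q-1)+\sum_{i\in I}t_i\eta_i,\\
J_i(\rho)+\log\sqrt{2\pi}&=H_{a_i}(X_i)+\log\|\sqrt{2\pi}L_i\|_{1/\rho}.
\end{split}
\end{equation}

For (a), we choose the $a_i$ as in the proof of Proposition \ref{prop:step}, take $I=\varnothing$ and combine \eqref{eq:step}, \eqref{eq:L} and \eqref{eq:line}. If all $a_i=1/\e_i$, we use \eqref{eq:Young} instead.

For (b), let $a_i=\min\{m,1/\e_i\}$ and $I=\{i:\e_i<1/m\}$. By \eqref{eq:half} and the lower bound on $\Phi'$,
\begin{equation}\label{eq:heavy}
\tfrac12\Phi(a_i-1)\leq\tfrac12\Phi(m-1)\leq\Psi(m)-\frac3{(4m+3)^2}.
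\end{equation}
If $I=\varnothing$, we are done by \eqref{eq:Young}. Otherwise, we take the tuples from Lemma \ref{lm:exist} and set
\[
\Delta=\liminf_{\delta\to0}\Big(\cW-\sum_{i\in I}t_iJ_i(m)-\sum_{i\notin I}t_iJ_i(a_i-1)\Big).
\]
In view of \eqref{eq:L}, \eqref{eq:line} and \eqref{eq:heavy}, it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{i\in I}t_i\eta_i\leq\Delta+\frac3{(4m+3)^2}\sum_{i\notin I}t_i .
\end{equation}

\textbf{Case 1: $q\leq2$.} Since $a_i\geq2$ for all $i$, Lemma \ref{lm:key}\,(i) applies and gives
\[
\Delta\geq\sum_{i\in I}t_i\,m\Big(\frac{\Lambda(x_i)}{x_i}-\Lambda(1)\Big),\qquad x_i=\frac1{1-\e_i}\leq2 ,
\]
where $\Lambda(y)$ is the logarithm of the $y$th moment of $\mathrm{Beta}(m,\frac12)$. The integral formula for the trigamma function gives
\[
\Lambda''(y)=\int_0^\infty\frac{ze^{-(m+y)z}}{1+e^{-z/2}}\dd z\geq\frac1{2(m+y)^2}.
\]
By the Hermite--Genocchi formula, $\Lambda(x)/x-\Lambda(1)=\frac{x-1}2\E\Lambda''(\zeta)$, where $\zeta$ is a uniformly random convex combination of $0$, $1$ and $x$. For $x\leq2$ we have $\E\zeta\leq1$, so by Jensen's inequality,
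\[
m\Big(\frac{\Lambda(x_i)}{x_i}-\Lambda(1)\Big)\geq\frac{m(x_i-1)}{4(m+1)^2}\geq\frac{x_i-1}{8m+12}=\eta_i .
\]
This proves \eqref{eq:goal}.

\textbf{Case 2: $2<q\leq m$.} Let $\kappa=m/q\geq1$. For $i\in I$, the parameters from Lemma \ref{lm:key}\,(ii) converge, as $\delta\to0$, to
\[
\lambda_i=\frac{(\kappa-1)t_i}{1-t_i}\geq(\kappa-1)t_i .
\]
Since $m\e_i=\kappa t_i$ and $(1-\e_i)^{-1}\leq m'$, with $\gamma$ from Lemma \ref{lm:gain} we have
\[
\eta_i\leq\frac{2m+1}{3.6\,m}\gamma\kappa t_i\leq\frac34\gamma\kappa t_i .
\]

Suppose first that there is $j\notin I$. Then $t_j\geq1/\kappa$, so $\sum_It_i^2\leq t_j(1-1/\kappa)$. By \eqref{eq:key} and Lemma \ref{lm:gain}, $\Delta\geq\gamma\sum_It_i\lambda_i$. As $(1-\kappa/4)(1-1/\kappa)\leq\frac14$, we get
\[
\sum_{i\in I}t_i\eta_i-\Delta\leq\gamma\Big(1-\frac\kappa4\Big)\sum_{i\in I}t_i^2\leq\frac{\gamma t_j}4\leq\frac{3t_j}{(4m+3)^2}.
\]

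Suppose now that $I$ contains all indices. Let $t_1$ be the largest weight and $\tau_1=\tau-t_1^2$. Using Lemma \ref{lm:gain} and $\lambda_1+(1-\lambda_1)t_1=\kappa t_1$, we obtain
\[
\Delta/\gamma\geq\sum t_i\lambda_i+(1-\lambda_1)\tau\geq\kappa\tau-\lambda_1\tau_1 .
\]
We have $\lambda_1\tau_1\leq\tau_1$, as well as $\lambda_1\tau_1\leq\lambda_1t_1(1-t_1)=(\kappa-1)t_1^2$. Averaging these bounds with weights $1-1/\kappa$ and $1/\kappa$ gives $\lambda_1\tau_1\leq(1-1/\kappa)\tau\leq\kappa\tau/4$. Thus $\Delta\geq\frac34\gamma\kappa\tau\geq\sum t_i\eta_i$, which finishes the proof.
\end{proof}

\section{Descent: Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:anti} and \ref{cor:epi}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

The case $n=1$ follows from the case $n=2$ by taking $X_2=G$ and $t_2\to0$. For $n\geq2$, the cases $r=\infty$ and $p=\infty$ follow by passing to the limit; the condition on the weights persists when $r=\infty$ or $p=\infty$ is replaced by a large finite value. We may therefore assume that $n\geq2$, that $p,r<\infty$ and that all the $h_p(X_i)$ are finite.

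Let $a=p'$ and $\nu=d/2$. By assumption, $a\leq1/\e_i$ for all $i$. In view of \eqref{eq:values}, we need to show that
\begin{equation}\label{eq:target}
D_d(a,\dots,a)\leq K(a+\nu)-K(a)=\sum_{j=1}^{\lfloor\nu\rfloor}\Phi(a+j-1)+\Psi(m)\1_{\{d\text{ odd}\}},
\end{equation}
where $m=a+\lfloor\nu\rfloor$. The assumptions on $p$ and $d$ ensure that $m\geq2$.

\textbf{Case 1: $\e_i\leq\frac12$ for all $i$.} If $r\geq2$, condition (A) holds with $\sigma=1$. If $r<2$, then $r\geq p$, so $a\geq q>2$ and (B) holds. We apply Proposition \ref{prop:step} $\lfloor\nu\rfloor$ times, followed by Proposition \ref{prop:line}\,(b) if $d$ is odd. This gives \eqref{eq:target}.

\textbf{Case 2: $\e_1>\frac12$.} Then $a<2$, so $d\geq2$. We shall exchange the roles of $X_1$ and of the function dual to $f_S$.

Put $\e_0=1/r$, so that $\sum_{i=0}^n\e_i=1$. Let $a_0=1/\e_0$, $a_1=1/\e_1$ and $a_i=a$ for $i\geq2$. Consider
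\[
E=\sup\Big(\log f_T(0)+\sum_{i=0}^n\e_iH_{a_i}(X_i)\Big),\qquad T=\sum_{i=0}^n\sqrt{\e_i}X_i ,
\]
where the supremum is over independent $X_0,\dots,X_n$ with finite entropies. The density $f_T$ is continuous, being a convolution of functions in $L^q$ and $L^r$. We optimise first over $X_0$, using the duality between these spaces. The scaling factors are evaluated by means of
\[
-\e_0\log\e_0=\Phi(q-1)/q,\qquad-(1-\e_0)\log(1-\e_0)=\e_0\Phi(a_0-1),
\]
and we get
\[
E=D_d(a_1,\dots,a_n)/q+\nu\e_0\Phi(a_0-1).
\]
Optimising first over $X_1$ instead, we get
\[
E=\tilde D_d(a_0,a_2,\dots,a_n)/\tilde q+\nu\e_1\Phi(a_1-1).
\]
Here $\tilde D$ is defined with $\tilde q=1/(1-\e_1)>2$ in place of $q$, and with the weights $\tilde q\e_i$, $i\neq1$.

For $\tilde D$, condition (A) holds with $\sigma=\tilde q-1=\frac{t}{q-t}>1$, where $t=t_1$. Note that $a_1-1=1/\sigma$. We bound $\tilde D_d$ using Proposition \ref{prop:step}, followed by Proposition \ref{prop:line}\,(a) if $d$ is odd. The index $0$ contributes $\nu\e_0\Phi(a_0-1)$ to $\tilde D_d/\tilde q$, and this cancels when we compare the two formulas for $E$. We obtain
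\[
D_d(a,\dots,a)\leq D_d(a_1,\dots,a_n)\leq\sum_{j=1}^{\lfloor\nu\rfloor}C_j+\tfrac12C_{\lfloor\nu\rfloor+1}\1_{\{d\text{ odd}\}},
\]
where
\[
C_j=t\Phi(1/\sigma)+(1-t)\Phi(a-1+j\sigma).
\]
Since $t/\sigma=q-t$ and $(1-t)\sigma=t-(q-1)\sigma\leq t-(q-1)$, the concavity of $\Phi$ yields
\[
C_j\leq\Phi\big(a+(j-1)t\big)\leq\Phi(a+j-1).
\]
This proves \eqref{eq:target} for even $d$.

For odd $d\geq3$, by \eqref{eq:half} it remains to check that $C_{\lfloor\nu\rfloor+1}\leq\Phi(m-\frac14)$. If $t\leq\frac34$, this follows from the last display, because $\lfloor\nu\rfloor\geq1$. If $t>\frac34$, then
\[
C_{\lfloor\nu\rfloor+1}\leq\tfrac34\log2+\tfrac14<0.77<\Phi(\tfrac74)\leq\Phi(m-\tfrac14).
\]
This completes the proof of \eqref{eq:main}.

Finally, $Z_p$ has a bounded density and identity covariance. By the local limit theorem, the densities of the normalised sums of its i.i.d. copies converge to the Gaussian density in $L^1$ and in $L^\infty$, hence in $L^r$. This gives the asymptotic equality.\qed

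\subsection{Proofs of Corollaries \ref{cor:anti} and \ref{cor:epi}}

Adding an independent summand does not decrease $N_r$, so we may discard the summands with $N_p(X_i)=0$. We apply Theorem \ref{thm:main} to $X_i/\sqrt{t_i}$ with $t_i=N_p(X_i)/\sum_jN_p(X_j)$. As long as $\max t_i\leq r'/p'$, this gives
\[
N_r(X_1+\dots+X_n)\geq\frac{N_r(G)}{N_p(Z_p)}\sum_{i=1}^nN_p(X_i),
\]
and the constant is optimal. For $r=p$, this is Corollary \ref{cor:epi}, the formula for $c_{p,d}$ coming from \eqref{eq:values}. For $r=\infty$, this is the bound on $M(S)$. The bound on $Q_S(\lambda)$ follows by integration over a ball, and its sharpness by letting first $n\to\infty$ and then $\lambda/\sigma\to0$.\qed

\section{Remarks on the hypotheses}\label{sec:remarks}

\begin{remark}
The condition $t_i\leq r'/p'$ is necessary. Let $X_2,\dots,X_n$ be uniform on the ball of small radius $\delta$. Let $X_1$ be uniform on this ball with probability $\delta^{d/p'}$, and uniform on the unit ball otherwise. Then $h_p(X_1)=O(1)$, so the right hand side of \eqref{eq:main} is $d(1-t_1)\log\delta+O(1)$. The sum puts mass at least $\delta^{d/p'}$ on a ball of radius $O(\delta)$, so the left hand side is at most $d(1-r'/p')\log\delta+O(1)$. Letting $\delta\to0$ forces $t_1\leq r'/p'$.
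\end{remark}

\begin{remark}
The number $2$ in the condition $r\geq\min\{p,2\}$ cannot be lowered. For $d=2$, $p=\infty$, $n=1$ and $X_1=Z_\infty$, inequality \eqref{eq:main} reads $r^{1/(r-1)}\leq2$, that is $r\geq2$.
\end{remark}

\begin{remark}
Dimension one is exceptional. For two i.i.d. uniform random variables,
\[
\frac{N_p(X_1+X_2)}{N_p(X_1)+N_p(X_2)}=\frac12\Big(\frac{p+1}2\Big)^{2/(p-1)}.
\]
As $p\to\infty$, this tends to $\frac12$, whereas $c_{p,1}\to\frac\pi6>\frac12$. Thus the Gaussian limit is extremal in \eqref{eq:BC} for all $p>1$ if and only if $d\geq2$. We do not determine the optimal constant for $d=1$ and $2<p<\infty$.
\end{remark}

\end{document}
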